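\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\zero}{\mathbf 0}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\pcube}{\cube\setminus\{\zero\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\tg}{\tilde g}
\newcommand{\bc}{\bar c}

\title{The exact size of almost $4$-covers of large hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

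\begin{abstract}
Let $f(n,k)$ be the least number of affine hyperplanes in $\R^n$ that avoid
the origin and cover every other vertex of $\cube$ at least $k$ times.
Clifton and Huang conjectured that $f(n,k)=n+\binom k2$ for fixed $k$ and
large $n$.  This was known for $k\le3$, where it follows from degree bounds
for polynomials.  We prove the first case beyond the reach of those bounds:
\[
 f(n,4)=n+6
\]
for all sufficiently large $n$.  The least degree of a polynomial with the
same vanishing is $n+5$, so the two problems have different answers.

Substituting the Catalan series into a product of $n+5$ linear factors gives
a cubic identity for their coefficients.  The identity forces a large part
of the coefficient matrix to be block diagonal up to a matrix of bounded
rank.  A zero estimate and positivity then exclude blocks of every size.
\end{abstract}

\section{Introduction}\label{sec:intro}

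An \emph{almost $k$-cover} of $\cube$ is a finite multiset of affine
hyperplanes in $\R^n$ such that none contains $\zero$ and every point of
$\pcube$ lies on at least $k$ of them.  Write $f(n,k)$ for the least size of
an almost $k$-cover.  The hyperplanes $x_i=1$, together with $k-j$ copies of
$x_1+\cdots+x_n=j$ for $1\le j<k$, show that
\begin{equation}\label{eq:upper}
 f(n,k)\le n+\binom k2.
\end{equation}

Alon and F\"uredi proved that $f(n,1)=n$ \cite{AF}, which implies
$f(n,2)=n+1$.  Clifton and Huang proved that $f(n,3)=n+3$ for $n\ge2$, and
conjectured that \eqref{eq:upper} is an equality whenever $n$ is large in
terms of $k$ \cite{CH}.  They singled out the case $k=4$, for which they
obtained
\[
 f(n,4)\in\{n+5,n+6\}\quad(n\ge3),
 \qquad f(n,4)=n+5\quad(3\le n\le5).
\]
These lower bounds come from multiplying the equations of the hyperplanes
and bounding the degree of the product.  Sauermann and Wigderson found the
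limit of that argument \cite{SW}.  For $k\ge2$ and $n\ge2k-3$, the least
degree of a real polynomial that is nonzero at $\zero$ and vanishes to order
at least $k$ on $\pcube$ is $n+2k-3$.  For $k=4$ this equals $n+5$, so no
degree bound can decide between the two values.

We show that the larger value is eventually the correct one.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that, for every $n\ge n_0$,
\[
 \boxed{\ f(n,4)=n+6.\ }
\]
\end{theorem}

Thus the Clifton--Huang conjecture holds for $k=4$.  Equivalently, for large
$n$ none of the extremal polynomials of degree $n+5$ is a product of linear
factors.  We do not compute $n_0$.

The proof starts from an idea of Menezes \cite{Menezes}: use the quadratics
$y_i=x_i(1-x_i)$ as coordinates at all vertices at once, and recover $x_i$
from $y_i$ by the Catalan series.  He truncates this series to construct
polynomials of least degree.  We use it to obtain equations that every such
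polynomial must satisfy.  Suppose that the hyperplanes $\ell_h(x)=1$ form an
almost $4$-cover of size at most $n+5$, and define $L(y)=\sum_iL_iy_i$ by
$L(y)=\sum_h\ell_h(y)-2\sum_iy_i$.  The equations say that
\begin{equation}\label{eq:cubic}
\begin{split}
 &\frac13\sum_h\ell_h(y)^3+\sum_h\ell_h(y)\,\ell_h(y_1^2,\ldots,y_n^2)
   +\sum_i\Bigl(2L_i-\frac{20}3\Bigr)y_i^3\\
 &\qquad=L(y)\Bigl(\frac12\sum_h\ell_h(y)^2+\sum_i(L_i-2)y_i^2\Bigr)
   -\frac16L(y)^3.
\end{split}
\end{equation}

The coefficient matrix of the forms $\ell_h$ is nearly square.  We show that
its rank is $n-O(1)$.  Identity \eqref{eq:cubic} then determines the
coordinatewise product of any two columns, modulo a fixed space of bounded
dimension.  From this multiplication table we derive our structural result,
Theorem~\ref{thm:blocks}: any large set of columns leads to many disjoint
square blocks, which interact only through a matrix of bounded rank.  Blocks
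of size one or two are incompatible with covering the vertices four times.
Blocks of larger size turn out not to interact at all, and each of them then
violates the Alon--F\"uredi theorem.

\paragraph{Relation to earlier work.}
The first multiplicity bounds for punctured grids are due to Ball and Serra
\cite{BS}.  Huang, Wang, and Wang extended the Sauermann--Wigderson bound to
$n\ge k-1$ and to larger grids \cite{HWW}, and Menezes solved the polynomial
problem in that range over every field \cite{Menezes}.  When $k$ is large in
terms of $n$, the value of $f(n,k)$ is governed by a linear program
\cite{CH,DDLY}.  For fixed $k\ge2$ and large $n$, we know of no earlier
lower bound on $f(n,k)$ that exceeds $n+2k-3$.

The closest result is an argument of Alon, recorded in \cite[\S4]{CH}.  It
uses Ramsey's theorem to prove the conjectured bound for covers that contain
all $n$ hyperplanes $x_i=1$.  We also pass to homogeneous sets of
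coordinates.  Most of the work here goes into finding a substitute for the
coordinate hyperplanes in an arbitrary cover.

The expansion used in Proposition~\ref{prop:catalan} is, up to
normalization, the block basis of \cite[\S3]{Menezes}.  Catalan numbers
first entered the subject in \cite{SW}.  Lemma~\ref{lem:zero} is an
elementary instance of the zero estimates of transcendence theory
\cite{MW,Philippon}, and its proof follows their method.  The trace bound on
rank in Lemma~\ref{lem:null} is also standard; see \cite{AlonRank}.

Section~\ref{sec:catalan} derives \eqref{eq:cubic}, and
Section~\ref{sec:rank} bounds the rank.  Sections~\ref{sec:private}
and~\ref{sec:blocks} construct the blocks.  Section~\ref{sec:ones} uses
vertices of higher weight to locate entries equal to $1$, and
Section~\ref{sec:minimum} completes the proof of Theorem~\ref{thm:main}.

\section{The Catalan relation}\label{sec:catalan}

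Let $C_j=\frac1{j+1}\binom{2j}j$, and put
\[
 t(y)=\sum_{a\ge1}C_{a-1}y^a=y+y^2+2y^3+\cdots.
\]
Then $t(1-t)=y$ and $(1-2t)^2=1-4y$.  We abbreviate $t(y_i)$ to $t_i$, and
denote the degree-$j$ part of a power series $F$ by $[F]_j$.

\begin{proposition}[Catalan relation]\label{prop:catalan}
Let $k\ge2$.  If $P\in\R[x_1,\ldots,x_n]$ has degree at most $n+2k-3$ and
vanishes to order at least $k$ on $\pcube$, then
\[
 \left[\frac{P(t_1,\ldots,t_n)}{\prod_i(1-2t_i)}\right]_{k-1}=0.
\]
\end{proposition}

\begin{proof}
The products $\prod_{i\in X}x_i\prod_{i=1}^n(x_i(1-x_i))^{d_i}$, for
$X\subseteq[n]$ and $d_i\ge0$, form a basis of the polynomial ring, and
their top-degree monomials are distinct.  Hence
\[
 P=\sum_{X\subseteq[n]}
   P_X\bigl(x_1(1-x_1),\ldots,x_n(1-x_n)\bigr)\prod_{i\in X}x_i,
 \qquad |X|+2\deg P_X\le\deg P.
\]
In particular, $\deg P_{[n]}\le k-2$.  For $v\in\cube$, let $t^v$ have
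$i$th coordinate $t_i$ if $v_i=0$ and $1-t_i$ if $v_i=1$.  Either choice
turns $x_i(1-x_i)$ into $y_i$, so
\[
 \sum_{v\in\cube}(-1)^{|v|}P(t^v)=P_{[n]}(y)\prod_i(2t_i-1).
\]
The constant term of $t^v$ is $v$.  Thus each summand with $v\ne\zero$ has
order at least $k$ in $y$.  Divide by $\prod_i(1-2t_i)$ and compare the
parts of degree $k-1$.
\end{proof}

Now fix an almost $4$-cover with $m\le n+5$ hyperplanes $\ell_h(x)=1$, where
the $\ell_h$ are linear forms.  Let $A$ be the $m\times n$ matrix with rows
$\ell_h$, and let $a_1,\ldots,a_n\in\R^m$ be its columns.  The covering
condition says that
\begin{equation}\label{eq:cover}
 \text{every nonempty sum of distinct columns has at least four entries
 equal to }1.
\end{equation}
Vectors are multiplied coordinatewise, and scalars are identified with
constant vectors.  Put
\[
 L_i=\ip{a_i}1-2,\qquad G_{ij}=\ip{a_i}{a_j},\qquad
 T_{ijl}=\ip{a_ia_j}{a_l}.
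\]

\begin{corollary}[Third moments]\label{cor:moments}
Identity \eqref{eq:cubic} holds.  Equivalently, for distinct $i,j,l$,
\begin{align}
 2T_{ijl}&=L_iG_{jl}+L_jG_{il}+L_lG_{ij}-L_iL_jL_l,\label{eq:T111}\\
 T_{iij}&=(L_i-1)G_{ij}-q_iL_j,
   \qquad q_i=\tfrac12L_i^2-L_i+2-\tfrac12G_{ii},\label{eq:T21}\\
 T_{iii}&=(\tfrac32L_i-3)G_{ii}+20-12L_i+3L_i^2-\tfrac12L_i^3.\label{eq:T3}
\end{align}
\end{corollary}

\begin{proof}
Take $P=\prod_h(1-\ell_h)$ and $k=4$ in Proposition~\ref{prop:catalan}.
Since $-\log(1-2t)=2y+4y^2+\frac{32}3y^3+\cdots$, the logarithm of the
series there has homogeneous parts
\begin{align*}
 \Lambda_1&=-L(y),\qquad
 \Lambda_2=-\tfrac12\sum_h\ell_h(y)^2-\sum_i(L_i-2)y_i^2,\\
 \Lambda_3&=-\tfrac13\sum_h\ell_h(y)^3-\sum_{i,j}G_{ij}y_i^2y_j
            -\sum_i(2L_i-\tfrac{20}3)y_i^3.
\end{align*}
The proposition gives $\Lambda_3+\Lambda_1\Lambda_2+\Lambda_1^3/6=0$, which
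is \eqref{eq:cubic}.  The three equations are its coefficients at
$y_iy_jy_l$, $y_i^2y_j$, and $y_i^3$.
\end{proof}

The equations become simpler after a shift of the columns.  Define
\[
 c_i=a_i-\tfrac12L_i,\qquad
 \mu_{ij}=G_{ij}-(L_i-2)L_j,\qquad
 \Delta_i=2(L_i^2-5L_i+10-G_{ii}),
\]
and note that
\begin{equation}\label{eq:skew}
 \mu_{ij}-\mu_{ji}=2(L_j-L_i).
\end{equation}
Let $E=\{v\in\R^n:\sum_iv_i=L(v)=0\}$.  For $v\in E$ we have
$Av=\sum_iv_ic_i$ and $\ip1{Av}=0$.

\begin{lemma}[Products of columns]\label{lem:products}
For $v\in E$ and $i\ne j$,
\[
 \ip{c_ic_j}{Av}=-\mu_{ij}v_i-\mu_{ji}v_j,
 \qquad
 \ip{c_i^2+c_i}{Av}=\Delta_iv_i.
\]
\end{lemma}

\begin{proof}
The first inner product is
$\sum_lv_l(T_{ijl}-\frac12L_iG_{jl}-\frac12L_jG_{il})$.  By
\eqref{eq:T111}, the coefficient of $v_l$ is $\frac12L_l(G_{ij}-L_iL_j)$
when $l\ne i,j$.  By \eqref{eq:T21}, it is the same expression minus
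$\mu_{ij}$ when $l=i$, and minus $\mu_{ji}$ when $l=j$.  The second inner
product is $\sum_lv_l(T_{iil}-(L_i-1)G_{il})$.  Here the coefficient is
$-q_iL_l$ for $l\ne i$, and \eqref{eq:T3} makes it $-q_iL_i+\Delta_i$ for
$l=i$.  Both formulas now follow from $L(v)=0$.
\end{proof}

We shall twice sum out some variables.  If $Q(u,z)$ is a polynomial and
$z=(z_1,\ldots,z_r)$, then
\begin{equation}\label{eq:sum-out}
 \deg\sum_{z\in\{0,1\}^r}(-1)^{|z|}Q(u,z)\le\deg Q-r,
\end{equation}
because the sum kills every monomial not divisible by $z_1\cdots z_r$.

\begin{lemma}[Distinct columns]\label{lem:distinct}
The columns $a_i$ are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that $a_1=a_2$.  Then $P=\prod_h(1-\ell_h)$ is a polynomial $Q(u,z)$
in $u=x_1+x_2$ and $z=(x_3,\ldots,x_n)$.  The sum in \eqref{eq:sum-out} has
degree at most $7$.  It equals $1$ at $u=0$ and vanishes to order at least
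$4$ at both $u=1$ and $u=2$, which is impossible.
\end{proof}

\section{The rank of the coefficient matrix}\label{sec:rank}

Suppose from now on that Theorem~\ref{thm:main} is false.  By
\eqref{eq:upper}, there is a sequence of almost $4$-covers with $m\le n+5$
and $n\to\infty$.  All objects below depend on the member of this sequence.
A quantity is \emph{bounded} if it remains bounded along the sequence, a set
is \emph{large} if its size tends to infinity, and a vector space is
\emph{small} if its dimension is bounded.  We pass to subsequences freely,
so a set of unbounded size may be assumed large.  To \emph{shrink} a large
set is to replace it by a large subset.  All bounds and error terms are
uniform in the row and column indices.

Call a set $I$ of column indices \emph{null} if $\mu_{ij}=0$ for all
distinct $i,j\in I$.

\begin{lemma}[Degenerate null sets]\label{lem:null}
Let $I$ be a large null set with $\Delta_i=0$ for all $i\in I$.  Then $1$
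and the vectors $c_i^2+c_i$, $i\in I$, span a space of dimension at least
$0.53|I|$.
\end{lemma}

\begin{proof}
Put $N=|I|$.  By \eqref{eq:skew}, the $L_i$ with $i\in I$ have a common
value $L$.  For distinct $i,j,l\in I$, Corollary~\ref{cor:moments} gives
\begin{gather*}
 G_{ii}=L^2-5L+10,\qquad G_{ij}=L^2-2L,\\
 T_{iii}=L^3-\tfrac{15}2L^2+18L-10,\qquad
 T_{iij}=L^3-\tfrac92L^2+5L,\qquad T_{ijl}=L^3-3L^2.
\end{gather*}
The number $d=10-3L$ equals $\frac12\|a_i-a_j\|^2$, so it is positive by
Lemma~\ref{lem:distinct}.

We first show that $L=O(1/N)$.  Let $\bar a$ be the mean of the $a_i$,
$i\in I$, and let
\[
 p=\sum_i(a_i-\bar a)^2=\frac1N\sum_{i<j}(a_i-a_j)^2.
\]
The inner product $\ip{(a_i-a_j)^2}{a_l}$ is $dL$ for $l\ne i,j$ and
$d(L-1)$ otherwise.  Hence $\ip p{\bar a}=d(N-1)(L/2-1/N)$.  For any real
matrix $B$, the diagonal of $BB^{\mathsf T}$ has Euclidean norm at most the
Frobenius norm of $B^{\mathsf T}B$.  The Gram matrix of the vectors
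$a_i-\bar a$ is $d$ times an orthogonal projection of rank $N-1$, so
$\|p\|^2\le d^2(N-1)$.  By Cauchy--Schwarz,
\[
 (N-1)\Bigl(\frac L2-\frac1N\Bigr)^2\le\|\bar a\|^2
 =L^2-2L+\frac{10-3L}N.
\]
This bounds $NL$.  Therefore $G_{ii}$ and $-T_{iii}$ are $10+O(1/N)$, while
$G_{ij}$ and $T_{iij}$ are $O(1/N)$.

Remove four entries equal to $1$ from $a_i$.  The remaining entries have sum
of squares $6+o(1)$ and sum of cubes $-14+o(1)$.  Call the least of them,
$-x$, the \emph{spike} of $a_i$.  Then $6x\ge14-o(1)$, so the others have
sum of squares at most $5/9+o(1)$.  It follows that
$x^3\ge14-(5/9)^{3/2}-o(1)$, whence $x^2>5.69$.  Thus $a_i$ consists of four
ones, a spike with $17/3<x^2\le6+o(1)$, and further entries whose squares
sum to less than $1/3$.

Let $j\ne i$, and consider the entry of $a_j$ in the row of the spike of
$a_i$.  If it were the spike of $a_j$, then $G_{ij}>17/3-13/3$.  If it were
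$1$, then $T_{iij}>17/3-\sqrt{13/3}\sqrt{6+o(1)}>1/2$, since the negative
entries of $a_j$ have sum of squares at most $6+o(1)$.  Both are impossible,
so its square is less than $1/3$.  For $M_{ij}=\ip{a_i^2}{a_j^2}$ we obtain
\[
 M_{ii}>4+(17/3)^2>36.1,\qquad
 0\le M_{ij}\le2+2+\tfrac{13}3+o(1)<9\quad(i\ne j).
\]
The Frobenius bound above, applied to the columns $a_i$, gives
$\sum_{i,j}M_{ij}\le\sum_{i,j}G_{ij}^2=100N+O(1)$.  Hence
$\sum_{i\ne j}M_{ij}\le64N+O(1)$.

The vector $\psi_i=a_i^2+(1-L)a_i$ differs from $c_i^2+c_i$ by a constant.
We have $\|\psi_i\|^2=M_{ii}-10+o(1)>26$ and
$\ip{\psi_i}{\psi_j}=M_{ij}+O(1/N)$ for $i\ne j$.  The Gram matrix of the
normalized $\psi_i$ therefore has trace $N$ and squared Frobenius norm at
most $N+9\cdot64N/26^2+O(1)<1.86N$.  Cauchy--Schwarz for its eigenvalues
shows that its rank is at least $N/1.86>0.53N$.
\end{proof}

\begin{proposition}[Bounded corank]\label{prop:rank}
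The vectors $c_1,\ldots,c_n$ span a space of dimension $n-O(1)$.  Moreover,
null sets on which $\Delta_i$ vanishes have bounded size.
\end{proposition}

\begin{proof}
Let $Z=\{v\in E:Av=0\}$ and $b=\dim Z$.  The space $(AE)^\perp$ has
dimension at most $b+7$.  It contains $1$, and by Lemma~\ref{lem:products}
it contains $c_i^2+c_i$ whenever $\Delta_i=0$.  By Lemma~\ref{lem:null},
every large null set $I$ on which $\Delta_i$ vanishes satisfies
\begin{equation}\label{eq:null-bound}
 0.53|I|\le b+7.
\end{equation}
Both assertions will follow once $b$ is bounded.  Suppose that
$b\to\infty$.

Let $Y$ be the union of the supports of the members of $Z$, and choose
$v\in Z$ with support $Y$.  Lemma~\ref{lem:products} gives $\Delta_i=0$ on
$Y$ and $\mu_{ij}v_i+\mu_{ji}v_j=0$ for $i\ne j$.  Thus $\mu_{ij}\ne0$
defines an undirected graph on $Y$.  The same relation shows that a member
of $Z$ is determined by one value in each component, so there are at least
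$b$ components.  Applying \eqref{eq:skew} between different components, we
see that $L_i$ has a constant value $L$ on $Y$.  Hence $\mu$ is symmetric on
$Y$, we have $v_i=-v_j$ along every edge, and the graph is bipartite.

For $i\in Y$ we have $\mu_{ii}=10-3L$.  This is half the squared distance
between columns from different components, so it is positive.  Also
$\sum_j\mu_{ij}v_j=\ip{a_i}{Av}-(L_i-2)L(v)=0$.  This excludes a component
$\{i\}$.  For a component $\{i,j\}$ it gives $G_{ij}=G_{ii}=G_{jj}$,
contrary to Lemma~\ref{lem:distinct}.  Every component therefore has at
least three vertices, two of which are nonadjacent.  So $Y$ contains a null
set of size $2b$, and \eqref{eq:null-bound} fails.
\end{proof}

Delete a bounded number of columns so that the remaining $c_i$ are linearly
independent, and let $n$ and $E$ refer to the remaining columns.  Now
$m\le n+O(1)$, and \eqref{eq:cubic}, \eqref{eq:cover},
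Lemma~\ref{lem:products}, and Proposition~\ref{prop:rank} remain valid.
Choose $g_i\in\R^m$ with $\ip{g_i}{c_j}=\delta_{ij}$, and let
$K=(AE)^\perp$.  The space $K$ is small and contains every vector orthogonal
to all the $c_i$.  Lemma~\ref{lem:products} becomes the multiplication table
\begin{align}
 c_ic_j+\mu_{ij}g_i+\mu_{ji}g_j&\in K\qquad(i\ne j),\label{eq:A}\\
 c_i^2+c_i-\Delta_ig_i&\in K.\label{eq:B}
\end{align}

\section{Private rows}\label{sec:private}

We begin with the form of Ramsey's theorem that we need.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\cF$ be a space of real functions on a set, of bounded dimension $d$.
Let $S_i$, $i\in I$, be disjoint subsets of that set, with $I$ large.  After
shrinking $I$, the following hold for $\Omega=\bigcup_{i\in I}S_i$, and they
persist under further shrinking.
\begin{enumerate}
\item A member of $\cF$ that vanishes on $d$ of the sets $S_i$ vanishes on
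      $\Omega$.
\item No nonzero member of $\cF$ is supported in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ramsey's theorem, we may assume that for $X\subseteq I$ with
$|X|\le d+1$, the restriction of $\cF$ to $\bigcup_{i\in X}S_i$ has a
dimension $r_{|X|}$ that depends only on $|X|$.  Since
$0=r_0\le\cdots\le r_{d+1}\le d$, we have $r_j=r_{j+1}$ for some $j\le d$.
A function in $\cF$ that vanishes on $j$ of the sets then vanishes on any
other.  This proves part~1.  Part~2 follows after $d$ more indices are
discarded.
\end{proof}

In this situation we say that $\cF$ is \emph{rigid}.  A small space
$W\subseteq\R^I$ is made rigid by taking $S_i=\{i\}$ and then restricting
$W$ to the new $I$.  The restricted space has no nonzero member of bounded
support.

\begin{definition}
A \emph{splitting} of a large set $I$ of columns is a decomposition
$c_i=\bc_i+s_i$, $i\in I$, in which the $\bc_i$ span a small space and the
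supports $S_i=\supp s_i$ are nonempty and pairwise disjoint.  The rows in
$S_i$ are the \emph{private rows} of $i$.  We put
\[
 \Omega=\bigcup_{i\in I}S_i,\qquad
 \lambda_i=a_i-s_i=\bc_i+\tfrac12L_i,\qquad
 \cU=\operatorname{span}\bigl(\{1\}\cup\{\bc_i:i\in I\}\bigr).
\]
\end{definition}

\begin{proposition}[Splitting]\label{prop:split}
Every large set $I$ of columns has a large subset with a splitting.
\end{proposition}

\begin{proof}
Let $W\subseteq\R^I$ be small.  Call an $I\times I$ matrix
\emph{$W$-negligible} if it agrees off the diagonal with a member of
$W\otimes\R^I+\R^I\otimes W$.  Call a vector \emph{close to $W$} if it
differs from a member of $W$ in a bounded number of coordinates.  Then
\begin{equation}\label{eq:close}
 u\otimes r+r\otimes u\text{ is $W$-negligible}
 \quad\Longrightarrow\quad
 u\text{ or }r\text{ is close to }W.
\end{equation}
Indeed, the diagonal discrepancy has rank at most $2\dim W+2$.  After the
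corresponding coordinates are deleted, the images of $u$ and $r$ modulo $W$
have symmetric product zero, so one of them is zero.

Choose a bounded set $H$ of rows such that restriction $K\to\R^H$ is
bijective.  Then there are constants $\theta_{hf}$ with
$\kappa(h)=\sum_{f\in H}\theta_{hf}\kappa(f)$ for all $\kappa\in K$.  Let
$g_i'\in g_i+K$ vanish on $H$.  For a row $h$, define $r,x\in\R^I$ by
$r_i=c_i(h)$ and $x_i=g_i'(h)$.  Equation \eqref{eq:A} gives, for $i\ne j$,
\begin{equation}\label{eq:row}
 (x_i+x_j)(G_{ij}-L_iL_j)
 =-r_ir_j-2(x_iL_j+L_ix_j)+\sum_{f\in H}\theta_{hf}c_i(f)c_j(f).
\end{equation}
Let $W_0$ be spanned by $1$, $(L_i)_i$, and the vectors $(c_i(f))_i$ for
$f\in H$.  We claim that, after shrinking $I$, the vectors $r$ of all rows
are close to one small space.

If the vectors $x$ of all rows have bounded support, apply \eqref{eq:row}
and \eqref{eq:close} outside $\supp x$.  This shows that $r$ is close to
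$W_0$.  Otherwise, shrink $I$ so that the vector $x'$ of some row $h'$ is
everywhere positive or everywhere negative.  Let $r'$ be the other vector of
that row, and put $W_1=W_0+\R r'$ and $W_2=W_1+x'W_1$.  Multiply
\eqref{eq:row} for $h$ by $x_i'+x_j'$, multiply \eqref{eq:row} for $h'$ by
$x_i+x_j$, and subtract.  The left sides cancel.  On the right, every term
other than $(x_i'+x_j')r_ir_j$ has a tensor factor in $W_2$.  Hence
$x'r\otimes r+r\otimes x'r$ is $W_2$-negligible, and $r$ is close to
$W_2+(1/x')W_2$.  This proves the claim.

Write row $h$ as $r^h=\bar r^h+\sigma^h$, where $\bar r^h$ lies in a fixed
small space and $\sigma^h$ has bounded support.  The matrices
$r^h\otimes r^h$ span a space of the same dimension as the vectors $c_ic_j$,
$i,j\in I$.  By \eqref{eq:A}, this dimension is $O(|I|)$.  The matrices
$\sigma^h\otimes\sigma^h$ therefore also span a space of dimension $O(|I|)$.
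Choosing a basis among them, we see that only $O(|I|)$ pairs $\{i,j\}$ lie
in the support of some $\sigma^h$.  Hence a large subset of $I$ contains no
such pair.  On it, the vectors $s_i=(\sigma^h_i)_h$ have disjoint supports.
Since the $c_i$ are independent, only a bounded number of the $s_i$ are
zero, and we discard those indices.
\end{proof}

A splitting separates \eqref{eq:cubic} into parts that must vanish
individually.  We need two of the resulting equations.

\begin{lemma}[Column equations]\label{lem:column}
Given a splitting, we can shrink $I$ so that, for every $i\in I$,
\begin{align}
 L_i&=\tfrac{10}3-\tfrac12\|s_i\|^2-\tfrac16\ip{s_i^3}1,\label{eq:D1}\\
 \|\lambda_i\|^2+\ip{s_i^2+2s_i}{\lambda_i}
   &=L_i\bigl(L_i-2+\tfrac12\|s_i\|^2\bigr).\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
Set $y_j=0$ for $j\notin I$ in \eqref{eq:cubic}, and substitute
$a_i=\lambda_i+s_i$.  Since the $S_i$ are disjoint, the result is
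\[
 \sum_i\beta_iy_i^3+\sum_{i,j}\nu_{ij}y_i^2y_j+\Theta(y)=0,
\]
where
\begin{align*}
 \beta_i&=\tfrac13\ip{s_i^3}1+\|s_i\|^2+2L_i-\tfrac{20}3,\\
 \nu_{ij}&=\ip{s_i^2+s_i}{\lambda_j}+\ip{\lambda_i}{a_j}
           -\bigl(L_i-2+\tfrac12\|s_i\|^2\bigr)L_j,\\
 \Theta&=\ip s{\lambda^2-L\lambda}+\tfrac13\ip{\lambda^3}1
          -\tfrac12L\|\lambda\|^2+\tfrac16L^3.
\end{align*}
In the last line $s=\sum_iy_is_i$, $\lambda=\sum_iy_i\lambda_i$, and
$L=L(y)$.  The matrix $(\nu_{ij})$ has bounded rank.  Expanding $\lambda$ in
a basis of $\cU$ shows that $\Theta$ is a polynomial in a bounded number of
linear forms.  Let $W$ be spanned by these forms and the rows of
$(\nu_{ij})$, and make it rigid.  The symmetric tensor of $\Theta$ lies in
$W^{\otimes3}$ and vanishes at triples of distinct indices.  Rigidity,
applied to one index at a time, gives $\Theta=0$.  Then $\nu_{ij}=0$ for
$j\ne i$, so $\nu_{ii}=0$ by rigidity, and finally $\beta_i=0$.
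\end{proof}

\section{The block dichotomy}\label{sec:blocks}

We next examine the other columns of the matrix on the private rows.

\begin{theorem}[Block dichotomy]\label{thm:blocks}
Given a splitting, we can shrink $I$ so that it has one of the following two
types.

\smallskip\noindent
\emph{Type I.}  For each $i\in I$ there is $w_i\in\R^{S_i}$ such that $1$
and $w_i$ span $\R^{S_i}$.  The restrictions to $S_i$ of $s_i+1$ and of all
$\bc_j$, $j\in I$, are multiples of $w_i$.

\smallskip\noindent
\emph{Type II.}  There are disjoint sets $B_i\ni i$ of columns with
$|B_i|=|S_i|$, and the family $(s_i)$ extends to $J=\bigcup_{i\in I}B_i$,
so that:
\begin{enumerate}
\item if $j\in B_i$, then $\supp s_j=S_i$ and $c_j=s_j$ on $\Omega$;
\item $\mu_{jl}=\ip{s_j}{s_l}$ for distinct $j,l\in J$, and this number is
      nonzero if $j$ and $l$ lie in the same $B_i$;
\item if $|B_i|\ge3$, then $\sum_{j\in B_i}s_j=-2$ on $S_i$.
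\end{enumerate}
\end{theorem}

\begin{proof}
For a space $\mathcal V\subseteq\R^m$, let $\mathcal V^2$ be the span of the
products of two of its members.

\smallskip\noindent
\emph{Step 1: localizing the dual vectors.}
We first arrange that $g_i\in\cF_0+\R^{S_i}$ for all $i\in I$, with a small
space $\cF_0\supseteq K$.  Suppose that some $l\in I$ has $\mu_{il}\ne0$ for
a large set of $i\ne l$.  Keep these $i$, and use \eqref{eq:A} with
$\cF_0=K+c_l\,\cU+\R g_l$.  If there is no such $l$, then $I$ has a large
null subset.  By Proposition~\ref{prop:rank} we may assume that
$\Delta_i\ne0$ on it, and we use \eqref{eq:B} with $\cF_0=K+\cU^2$.  In both
cases there is a vector $w$ such that
\[
 g_i\equiv\tg_i:=ws_i\pmod{\cF_0}\qquad(i\in I).
\]

For distinct $i,j\in I$ we have
$G_{ij}=\ip{\lambda_i}{a_j}+\ip{s_i}{\lambda_j}$.  So $(\mu_{ij})_{i,j\in I}$
agrees off the diagonal with a matrix of bounded rank.  Let
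$W\subseteq\R^I$ be spanned by the columns of that matrix, by $1$ and
$(L_i)_i$, and by the vectors $(\bc_i(h))_i$ for all rows $h$.  For
$\omega\in W$, let $\omega*w$ equal $\omega_iw$ on each $S_i$ and zero
elsewhere.  Put
\[
 \mathcal V=\cU+\{\omega*w:\omega\in W\},\qquad \cF=\cF_0+\mathcal V^2.
\]
These spaces are small, and $\mathcal V\subseteq\cF$.  Shrink $I$ so that
$\cF$ is rigid for the sets $S_i$ and $W$ is rigid.

\smallskip\noindent
\emph{Step 2: partners.}
For $i\in I$ and any column $j\ne i$, put
$\tau_{ij}=(c_j+\mu_{ij}w)s_i$.  Then \eqref{eq:A} gives
\begin{equation}\label{eq:tau}
 c_j\bc_i+\tau_{ij}+\mu_{ji}g_j\in\cF.
\end{equation}
If $j\in I$, this says that $\tau_{ij}+\tau_{ji}\in\cF$, so $\tau_{ij}=0$ by
rigidity.  Call $j\notin I$ a \emph{partner} of $i$ if $\tau_{ij}\ne0$.  Let
$B_i$ consist of $i$ and its partners, and let $J=\bigcup_iB_i$.  Thus
\begin{equation}\label{eq:outside}
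 c_j=-\mu_{ij}w\quad\text{on }S_i\qquad(j\notin B_i).
\end{equation}

For $j\notin I$, write $\mu_j=(\mu_{ji})_{i\in I}$.  By \eqref{eq:skew},
this vector is congruent to $(\mu_{ij})_{i\in I}$ modulo $W$.  If
$v\in W^\perp$, then $\sum_iv_i\bc_i=0$, and \eqref{eq:tau} gives
\begin{equation}\label{eq:tau-sum}
 \sum_{i\in I}v_i\tau_{ij}+\ip v{\mu_j}g_j\in\cF.
\end{equation}
Let $j$ be a partner of $i$.  By \eqref{eq:tau-sum} and rigidity, every $v$
orthogonal to $W$ and $\mu_j$ has $v_i=0$.  So the unit vector $e_i$ lies in
$W+\R\mu_j$.  Since $W$ is rigid, this determines $i$, and
$\mu_j\in\xi_je_i+W$ with $\xi_j\ne0$.  Hence the $B_i$ are disjoint.
Taking $v\in W^\perp$ with $v_i=1$, we obtain
\[
 g_j\equiv\tg_j:=-\tau_{ij}/\xi_j\pmod{\cF}.
\]
The vector $\omega=(\mu_{i'j})_{i'\in I}-\xi_je_i$ lies in $W$.  Choose
$\bc_j\in\mathcal V$ equal to $-\omega*w$ on $\Omega$.  By
\eqref{eq:outside}, there is a vector $s_j$ supported in $S_i$ with
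$c_j=\bc_j+s_j$ on $\Omega$.  Multiplication by $s_i$ gives
\begin{equation}\label{eq:partner}
 s_is_j=\tau_{ij}-\xi_jws_i=-\xi_j(\tg_i+\tg_j).
\end{equation}

For $j\in I$, the vector $\bc_j$ agrees on $\Omega\setminus S_j$ with some
$\omega*w$, by \eqref{eq:outside} and the choice of $W$.  By rigidity they
agree on $\Omega$.  Thus, for every $j\in J$ and $i\in I$, the restriction
of $\bc_j$ to $S_i$ is a multiple of $w$.

If $j\notin J$, then \eqref{eq:tau-sum} shows that $\mu_j\in W$ or
$g_j\in\cF$.  The latter occurs for a bounded number of $j$, because the
$g_j$ are independent.  By \eqref{eq:outside}, the restrictions to $\Omega$
of the columns $c_j$, $j\notin J$, therefore span a small space.

\smallskip\noindent
\emph{Step 3: the blocks are square.}
For $j,l\in J$,
\[
 \delta_{jl}-\ip{\tg_j}{s_l}=\ip{\tg_j}{\bc_l}+\ip{g_j-\tg_j}{c_l}.
\]
The left side is block diagonal, and the right side has bounded rank.  After
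discarding a bounded number of blocks, we have
$\ip{\tg_j}{s_l}=\delta_{jl}$, and hence $|B_i|\le|S_i|$.  No nonzero vector
supported in $\Omega$ is orthogonal to all columns $c_j$, since it would lie
in $K\subseteq\cF$.  So the restrictions of the columns span $\R^\Omega$.
Modulo a small space, these restrictions are the $s_j$ and zero.  Hence
$|\Omega|\le|J|+O(1)$.  After discarding a bounded number of further blocks,
$(s_j)_{j\in B_i}$ and $(\tg_j)_{j\in B_i}$ are dual bases of $\R^{S_i}$.

\smallskip\noindent
\emph{Step 4: multiplication within a block.}
For distinct $j,l\in J$ we claim that
\begin{align}
 s_js_l+\bc_js_l+\bc_ls_j+\mu_{jl}\tg_j+\mu_{lj}\tg_l&=0,\label{eq:A-local}\\
 s_j^2+s_j+2\bc_js_j-\Delta_j\tg_j&=0.\label{eq:B-local}
\end{align}
Indeed, by \eqref{eq:A} and \eqref{eq:B}, each left side agrees on $\Omega$
with a member of $\cF$.  It is supported on at most two of the sets $S_i$,
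so it vanishes by rigidity.  For $j\in B_i$ and $l\in J\setminus B_i$,
restricting \eqref{eq:A-local} to $S_i$ gives
\begin{equation}\label{eq:cross}
 \mu_{il}\,ws_j=\mu_{jl}\,\tg_j.
\end{equation}

Suppose that $j\in B_i$ and $\supp\tg_j\not\subseteq\supp s_j$.  Then
\eqref{eq:B-local} gives $\Delta_j=0$, and \eqref{eq:cross} gives
$\mu_{jl}=0$ for all $l\in J\setminus B_i$.  Such columns, taken from
different blocks, form a null set.  By Proposition~\ref{prop:rank} they
occur in a bounded number of blocks, which we discard.  Now
$\supp\tg_j\subseteq\supp s_j$ for all $j\in J$, and \eqref{eq:partner}
gives $\supp\tg_i\subseteq\supp s_j$ for all $j\in B_i$.  In particular,
$s_js_l\ne0$ for $j,l\in B_i$.

Call $i$ \emph{coupled} if $\mu_{il}\ne0$ for some $l\in J\setminus B_i$.
Keep either all coupled indices or all uncoupled indices, whichever are more
numerous.  In the coupled case, \eqref{eq:cross} shows that
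$ws_j\in\R\tg_j$ for all remaining $j$.  In the uncoupled case, each $\bc_l$
vanishes on all but one of the remaining sets $S_i$, hence on $\Omega$.  In
both cases $\bc_ls_j\in\R\tg_j$ for all $j,l\in J$.  For distinct
$j,l\in B_i$, equations \eqref{eq:A-local} and \eqref{eq:B-local} now give
\begin{equation}\label{eq:spans}
 s_js_l\in\R\tg_j+\R\tg_l,\qquad s_j^2+s_j\in\R\tg_j.
\end{equation}
By duality $\ip{s_j^2+s_j}{s_l}=0$.  So the coefficient of $\tg_j$ in
$s_js_l$ is $\ip{s_js_l}{s_j}=-\ip{s_j}{s_l}$, and
\begin{equation}\label{eq:block-product}
 0\ne s_js_l=-\ip{s_j}{s_l}(\tg_j+\tg_l).
\end{equation}
It follows that every $\tg_l$ with $l\in B_i$ is supported in $\supp s_j$.
These vectors span $\R^{S_i}$, so $\supp s_j=S_i$.

\smallskip\noindent
\emph{Step 5: the two types.}
In the coupled case, let $w_i$ be the restriction of $w$ to $S_i$.  It is
nonzero because $\tg_i\ne0$.  For $j\in B_i$ we therefore have
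$\R\tg_j=\R ws_j$, and dividing the second relation of \eqref{eq:spans} by
$s_j$ gives $s_j+1\in\R w_i$ on $S_i$.  Since the $s_j$ span $\R^{S_i}$, the
splitting has type I.

In the uncoupled case, property~1 of type II has been proved.  Property~2
follows from \eqref{eq:A-local} and \eqref{eq:block-product}, because all
$\bc_j$ vanish on $\Omega$.  For property~3, write
$1=\sum_{j\in B_i}\theta_js_j$ on $S_i$, where $\theta_j=\ip{\tg_j}1$.
Summing the coordinates of \eqref{eq:block-product} gives
$\theta_j+\theta_l=-1$ for all distinct $j,l\in B_i$.  If $|B_i|\ge3$, then
every $\theta_j$ equals $-1/2$.
\end{proof}

Both types persist under further shrinking.

\section{Private entries equal to one}\label{sec:ones}

In the cover behind \eqref{eq:upper}, column $i$ has one private row, and
its entry there is $1$.  We show that such an entry is unavoidable when
there are at most two private rows.  We use B\'ezout's inequality in the
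following form \cite{Heintz}: the common zero set in $\C^\rho$ of any family
of polynomials of degree at most $D$, where $D\ge1$, has at most $D^\rho$
irreducible components.

\begin{lemma}[Zero estimate]\label{lem:zero}
Let $\Sigma_1,\ldots,\Sigma_\rho\subseteq\C^\rho$ be finite sets containing
$0$.  Suppose that each meets more than $D^\rho$ cosets of every proper
linear subspace.  Then no nonzero polynomial $Q$ of degree at most $D$
vanishes on $\Sigma_1+\cdots+\Sigma_\rho$.
\end{lemma}

\begin{proof}
The case $\rho=0$ is trivial.  Otherwise, suppose that $Q$ exists, and let
$X_p$ be the set of $x$ such that $Q$ vanishes on
$x+\Sigma_1+\cdots+\Sigma_p$.  Then
$\C^\rho\ne X_0\supseteq\cdots\supseteq X_\rho\ni0$, so
$\dim X_{p-1}=\dim X_p$ for some $p$.  Let $Y$ be a component of $X_p$ of
this dimension.  Its translates by $\Sigma_p$ are components of $X_{p-1}$.
The translations preserving $Y$ form a proper algebraic subgroup of
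$\C^\rho$, that is, a proper linear subspace.  Hence $X_{p-1}$ has more than
$D^\rho$ components, a contradiction.
\end{proof}

\begin{proposition}[A private one]\label{prop:one}
In a splitting with $|S_i|\le2$ for all $i\in I$, all but a bounded number
of the vectors $s_i$ have an entry equal to $1$.
\end{proposition}

\begin{proof}
Otherwise, shrink $I$ so that no $s_i$ has such an entry.  Let $\rho$ be the
least dimension of an affine subspace $\mathcal A$ that contains $\lambda_i$
for a large set of $i$, and keep only those $i$.  Every proper affine
subspace of $\mathcal A$ then contains $\lambda_i$ for a bounded number of
$i$.  Let $V$ be the direction space of $\mathcal A$.  Fix a positive
integer $b$ with $m\le n+b$, and fix $r$ so large that
\[
 N=8\rho^2r+b+1,\qquad D=3N+b
\]
satisfy $2^r>D^\rho$.

Choose $\rho^2r$ disjoint pairs of indices in $I$, and denote the
corresponding differences $\lambda_i-\lambda_{i'}$ by $d_{pqe}$, where
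$p,q\in[\rho]$ and $e\in[r]$.  We require that, for each $p$ and all nonzero
$\varepsilon_1,\ldots,\varepsilon_\rho\in\{0,\pm1\}^r$, the $\rho$ vectors
\[
 \sum_{e=1}^r\varepsilon_{qe}d_{pqe}\qquad(q\in[\rho])
\]
be linearly independent.  The pairs can be chosen in lexicographic order,
since each new difference need only avoid a bounded number of proper affine
subspaces of $V$.  Let $\Sigma_p$ be the set of subset sums of the $d_{pqe}$
with the given $p$.  If $\Sigma_p$ met fewer than $2^r$ cosets of a proper
subspace of $V\otimes\C$, then this subspace would contain one of the
displayed sums for every $q$, which is impossible.  Thus
Lemma~\ref{lem:zero} applies.

Extend the chosen pairs to a set $I_0\subseteq I$ of size $N$.  Let $z$
range over the vertices of $\cube$ that vanish on $I_0$, and define a
polynomial in $u\in\R^m$ by
\[
 R(u)=\sum_z(-1)^{|z|}\prod_{h=1}^m\bigl(1-u_h-\ell_h(z)\bigr)
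      \prod_{i\in I_0}\prod_{h\in S_i}\bigl(1-s_i(h)-u_h-\ell_h(z)\bigr).
\]
By \eqref{eq:sum-out}, $\deg R\le m+2N-(n-N)\le D$.  At $u=0$ only the
summand $z=\zero$ survives, and it is nonzero because no $s_i(h)$ equals
$1$.  Let $\varnothing\ne X\subseteq I_0$, with indicator vector $1_X$.  For
each $z$, the vertex $1_X+z$ lies on four hyperplanes, and each of them
supplies a factor that vanishes at $u=\sum_{i\in X}\lambda_i$.  So $R$
vanishes to order at least $4$ at this point.

Let $\rho^2r<j\le N-\rho^2r$.  Consider the sets $X$ made of one index from
each pair and a fixed set of $j-\rho^2r$ unpaired indices.  Their sums form
a translate of $\Sigma_1+\cdots+\Sigma_\rho$ inside the dilate
$j\mathcal A$.  By Lemma~\ref{lem:zero}, $R$ and its partial derivatives of
order at most $3$ vanish on all of $j\mathcal A$.  For any
$\lambda\in\mathcal A$, the nonzero univariate polynomial
$\zeta\mapsto R(\zeta\lambda)$ therefore has at least
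$4(N-2\rho^2r)=D+1$ zeros, counted with multiplicity.  This contradicts
$\deg R\le D$.
\end{proof}

\section{The exact minimum}\label{sec:minimum}

\begin{proposition}[No small blocks]\label{prop:small}
There is no splitting of type I or II with $|S_i|\le2$ for all $i\in I$.
\end{proposition}

\begin{proof}
Suppose that there is one.  By Proposition~\ref{prop:one} and
Lemma~\ref{lem:column}, we may assume that each $s_i$ has an entry $1$ and
that \eqref{eq:D1} and \eqref{eq:D2} hold.  Let $\alpha_i$ be the other
entry of $s_i$ on $S_i$, with $\alpha_i=0$ if $|S_i|=1$.

Let $\epsilon_i$ be the norm of the restriction map $\cU\to\R^{S_i}$.  Since
the $S_i$ are disjoint, an orthonormal basis of $\cU$ shows that
$\sum_i\epsilon_i^2\le\dim\cU$.  After shrinking $I$, we have
$\epsilon_i=o(1)$.  So the entries of $\lambda_i$ on $S_i$ are
$o(\|\lambda_i\|)$.

Equation \eqref{eq:D1} reads
$L_i=\frac83-\frac12\alpha_i^2-\frac16\alpha_i^3$, whence
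$\alpha_i^2=O(1+|L_i|)$.  Then \eqref{eq:D2} gives
\[
 \|\lambda_i\|^2\le(1+|L_i|)\bigl(O(|L_i|)+o(\|\lambda_i\|)\bigr).
\]
Also $\|\lambda_i\|^2\ge2$, because $a_i$ has at least two ones outside
$S_i$.  Consequently $|L_i|$ is bounded away from zero and
$\|\lambda_i\|=O(|L_i|)$.  Every entry of $\bc_i=\lambda_i-\frac12L_i$ on
$S_i$ is therefore
\[
 -\tfrac12L_i(1+o(1))\ne0.
\]
This excludes type II, in which $\bc_i$ vanishes on $S_i$.  In type I, it
shows that $s_i+1$ is a multiple of $\bc_i$ on $S_i$.  Hence
$\alpha_i=1+o(1)$ if $|S_i|=2$.  Equations \eqref{eq:D1} and \eqref{eq:D2}
now give
\[
 \bigl(L_i,\|\lambda_i\|^2\bigr)=
 \begin{cases}
  (8/3,\ 28/9)+o(1),&|S_i|=1,\\
  (2,\ 2)+o(1),&|S_i|=2.
 \end{cases}
\]
The $\lambda_i$ lie in a bounded subset of a small space.  We can thus
choose distinct $i,j\in I$ with $|S_i|=|S_j|$ and
$\|\lambda_i-\lambda_j\|=o(1)$.  Apply \eqref{eq:cover} to $a_i$ and to
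$a_i+a_j$.

Suppose that $|S_i|=1$.  Then $\lambda_i$ has at least three entries equal
to $1$.  The vector $\lambda_i+\lambda_j$ has at least two, and in those
rows $\lambda_i$ equals $\frac12+o(1)$.  So
$\|\lambda_i\|^2\ge\frac72-o(1)$, whereas $\frac{28}9<\frac72$.

Suppose that $|S_i|=2$.  Then $\lambda_i$ has two entries equal to $1$, and
all its other entries are $o(1)$.  In particular, no entry of
$\lambda_i+\lambda_j$ equals $1$.  Condition \eqref{eq:cover} forces $a_i=1$
on $S_i$ and $a_i+a_j=1$ on $S_i\cup S_j$.  Thus $a_j=0$ on $S_i$, and
$\bc_j$ is the nonzero constant $-\frac12L_j$ there.  This makes $w_i$
constant, although $1$ and $w_i$ span the two-dimensional space $\R^{S_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A splitting of type I has $|S_i|\le2$, so by Proposition~\ref{prop:small}
there is none.  By Proposition~\ref{prop:split}, Theorem~\ref{thm:blocks},
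and Proposition~\ref{prop:small} again, every large set of columns has a
large subset with a splitting of type II in which all $|S_i|\ge3$.  Such a
subset is null.  Hence the sets of columns on which all off-diagonal
$\mu_{jl}$ are nonzero have bounded size.  The blocks $B_i$ are sets of this
kind.  So there is a largest integer $M\ge3$ such that, along some
subsequence, there is a splitting of type II with $|S_i|=M$ for all $i$.
Fix such a splitting.

For $j\in J$, put $u_j=c_j-s_j$.  This vector vanishes on $\Omega$.  By
property~2 and \eqref{eq:skew}, the $L_j$ with $j\in J$ have a common value
$L$.  Since $\ip{a_j}1=L+2$, the difference $\ip{c_j}{c_l}-\mu_{jl}$ depends
only on $L$ and $m$.  Thus there is a number $\gamma$ with
\[
 \ip{u_j}{u_l}=\gamma\qquad(j,l\in J,\ j\ne l).
\]
For $i\in I$, the vectors $u_i=\bc_i$ span a small space.  The matrix
$(\ip{u_i}{u_{i'}}-\gamma)_{i,i'\in I}$ is then diagonal and of bounded
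rank.  After discarding a bounded number of blocks, it is zero, and all
$u_i$ with $i\in I$ equal one vector $u$.  The vectors $u_j-u$, $j\in J$,
are then pairwise orthogonal.

We claim that only a bounded number of blocks contain a column $j$ with
$u_j\ne u$.  Otherwise, form a large set $I'$ by taking one such column from
each of these blocks.  Shrink it to obtain a splitting of type II.  The
preceding paragraph applies to this splitting too, so we may write it as
$c_j=u'+s_j'$, with disjoint supports $S_j'$.  Let $j\in I'\cap B_i$ and
$h\in S_i$.  Some $l\in I'\setminus\{j\}$ has $h\notin S_l'$, and
$c_l(h)=0$ by property~1.  Thus $u'(h)=0$ and $s_j'(h)=s_j(h)$, which shows
that $S_j'\supseteq S_i$.  If equality holds, then $u_j=u'$.  This can
happen for at most one $j\in I'$, because the vectors $u_j-u$ are nonzero
and orthogonal.  All other $j\in I'$ have $|S_j'|>M$, contrary to the choice
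of $M$.  The claim follows.

We may therefore assume that $c_j=u+s_j$ for every $j\in J$.  All these
columns have the same coordinate sum, so property~3 and $|B_i|=|S_i|$ give
$\ip{s_j}1=-2$.  Write $a_j=\lambda+s_j$, where $\lambda=u+\frac12L$ equals
$\frac12L$ on $\Omega$.  For distinct $i,i'\in I$, the equation
$\mu_{ii'}=0$ becomes
\[
 L^2-2L=\ip{\lambda+s_i}{\lambda+s_{i'}}=\|\lambda\|^2-2L.
\]
Hence $L^2=\|\lambda\|^2\ge|\Omega|L^2/4$.  Since $\Omega$ is large, $L=0$
and $\lambda=0$.

The $M$ columns $a_j$, $j\in B_i$, are thus supported on the $M$ rows in
$S_i$.  By \eqref{eq:cover}, these rows form an almost $4$-cover of
$\{0,1\}^M$.  Removing one leaves an almost $1$-cover with $M-1$
hyperplanes, which contradicts the Alon--F\"uredi theorem $f(M,1)=M$.  So
$f(n,4)\ge n+6$ for all large $n$, and \eqref{eq:upper} gives equality.
\end{proof}

\section{Remarks and further directions}\label{sec:remarks}

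\paragraph{The threshold.}
The covers of size $n+5$ in \cite{CH} show that $n_0\ge6$, and Clifton and
Huang suspected that $n_0=6$ suffices.  Our repeated use of Ramsey's theorem
does not reach small dimensions.  Corollary~\ref{cor:moments} holds for
every $n$, however, and may help in a computation.

\paragraph{Other fields.}
The proof uses the ordering of $\R$, but the theorem holds over every field
of characteristic zero.  The conditions $\ell(v)=1$, for $v$ in a given set
of vertices, form a linear system with integer coefficients.  A solution
over such a field therefore yields a rational solution.

\paragraph{Higher multiplicity.}
We prove nothing new about the value of $f(n,k)$ for $k\ge5$.
Proposition~\ref{prop:catalan} gives an identity of degree $k-1$ for every
almost $k$-cover of size $n+2k-3$, and it is natural to ask whether this
identity excludes such covers for each $k\ge5$ and large $n$.  The
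proposition gives no equation for covers of size $n+2k-2$, so any further
improvement would need an additional source of constraints.

\end{document}
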